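\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hilb}{{\rm Hilb}}

\title[Pairwise integrable webs and Lagrangian tori]{Pairwise integrable webs and Lagrangian tori: a short proof of the Hwang--Weiss theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hwang and Weiss showed that a Lagrangian torus in a simply-connected
projective symplectic manifold can be deformed so as to miss some
hypersurface. We give a short proof. It shows that the same conclusion
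holds for every pairwise integrable web of submanifolds on a
simply-connected projective manifold. Action-angle variables, quotients
by subtori and intersection theory are not needed, and the one fact used
about finite groups is proved from scratch.
\end{abstract}

\maketitle

\noindent {\sc Keywords.} Lagrangian torus, hyperk\"ahler manifold,
web of submanifolds, Galois closure

\medskip
\noindent {\sc AMS Classification.} 14J42, 32G10, 53A60, 20D35

\section{Introduction}

This note gives a short proof of the main theorem of Hwang and Weiss in
\cite{HW}. The terms in its statement are explained in the conventions
below and in Definition \ref{d.symplectic}.

\begin{theorem}\label{t.main}
Let $A$ be a Lagrangian torus in a simply-connected projective
symplectic manifold $M$. Then some deformation of $A$ is disjoint from
some hypersurface of $M$.
\end{theorem}

The theorem was the last step in answering a question of Beauville
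(Question 6 in \cite{Be}) about compact hyperk\"ahler manifolds, that is,
simply-connected compact K\"ahler manifolds whose holomorphic 2-forms are
the multiples of one symplectic form. The answer is as follows.

\begin{theorem}[\cite{GLR}, \cite{HW}]\label{t.beauville}
Every Lagrangian torus in a compact hyperk\"ahler manifold is a fiber of
an almost holomorphic Lagrangian fibration.
\end{theorem}

Greb, Lehn and Rollenske proved this for non-projective manifolds and
reduced the projective case to Theorem \ref{t.main} (Theorems 4.1 and 5.3
of \cite{GLR}). We have nothing to add to that reduction. Short proofs of
Theorem \ref{t.beauville} are known in dimension four \cite{Am} and in the
non-projective case \cite{AC}, but the only proof of Theorem \ref{t.main}
in full generality that we know of is the original one.

We keep the plan of \cite{HW}. The deformations of $A$ form a web, a
multi-valued foliation of $M$. Any two local branches of the web span an
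integrable distribution. This `pairwise integrability' restricts the
monodromy group, and a result on finite groups finishes the argument.
Most of the work in \cite{HW} lies in the passage from integrability to
monodromy. There one desingularizes the subvariety swept out by two
branches, studies its Hilbert scheme, fibers it by subtori with the help
of the symplectic form, and applies a positivity theorem from intersection
theory on the quotient.

Our contribution is Proposition \ref{p.key}, which replaces all of these
steps. On the Galois closure of the web, we take the Zariski closure of
one local integral manifold and use only the fact that a member of the web
is disjoint from the nearby members. Neither tori nor the symplectic form
play a role here, so we obtain a statement about arbitrary pairwise
integrable webs, Theorem \ref{t.web}. For webs of curves on manifolds of
Picard number 1, a result of this kind is Proposition 6.8 of \cite{Hw}.

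The other two ingredients are known, and we include short proofs of both.
Lemma \ref{l.group} is a form of one of Wielandt's subnormality criteria
\cite{Wi}. Proposition \ref{p.Lagrangian}, the pairwise integrability of
webs of Lagrangian tori, was obtained in \cite{HW} from action-angle
variables. Our proof of it is a variant of the rigidity argument of Amerik
and Campana (Lemma 11 and Proposition 13 of \cite{AC}). Apart from
textbook facts, the only result quoted in the proof of Theorem
\ref{t.main} is the unobstructedness of Lagrangian submanifolds, Theorem
\ref{t.unobstructed}, which is also quoted in \cite{HW}.

\bigskip
\noindent {\bf Conventions}

\noindent 1. We work over $\C$. Manifolds are connected and $\dim M>0$.
Hypersurfaces are nonempty and Zariski closed. Topological terms refer to
the classical topology unless the word `Zariski' is added.

\noindent 2. As in \cite{HW}, a {\em deformation} of $A\subset M$ is a
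subvariety parametrized by a point of an irreducible Zariski open
neighborhood of $[A]$ in the Hilbert scheme $\Hilb(M)$.

\noindent 3. For a subgroup $H$ and an element $g$ of a group, we write
$H^g=g^{-1}Hg$.

\section{A lemma on finite groups}

The following lemma will be needed only in the proof of Theorem
\ref{t.web}. We prove it by an extremal argument of the kind used for
Wielandt's zipper lemma (Theorem 2.9 of \cite{Is}) and in \cite{AL}.

\begin{lemma}\label{l.group}
Let $H$ be a subgroup of a finite group $G$ such that, for all $g\in G$,
\begin{equation}\label{e.W}
g\in\langle H,H^g\rangle \ \Longrightarrow\ g\in H.
\end{equation}
If the conjugates of $H$ generate $G$, then $H=G$.
\end{lemma}

\begin{proof}
Every conjugate of $H$ also satisfies (\ref{e.W}). Let $\sP$ be the set of
subgroups generated by one or more conjugates of $H$. For $Q,P\in\sP$,
write $Q\prec P$ if $Q\subsetneq P$ and no element of $\sP$ lies strictly
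between them. We claim that $Q\prec P$ implies $Q\lhd P$. This suffices:
if $H\neq G$, choose $Q$ with $H\subset Q\prec G$. Being normal, $Q$
contains all conjugates of $H$, a contradiction.

We prove the claim by induction on $|P|$. If $Q$ is not normal in $P$,
there are a conjugate $K\subset Q$ of $H$ and an element $g\in P$ with
$K^g\not\subset Q$. Consider the pairs $(D,T)$ of elements of $\sP$ with
$$K\subset D\subset Q\cap T,\qquad T\not\subset Q,\qquad T\subsetneq P.$$
One such pair is $(K,\langle K,K^g\rangle)$, because $g\notin K$ and hence
$g\notin\langle K,K^g\rangle$. Choose a pair with $|D|$ maximal and,
subject to this, $|T|$ minimal.

Then $D\prec T$: an intermediate element of $\sP$ could replace $D$ if it
were contained in $Q$, and could replace $T$ if it were not. Also $D\neq
Q$, since $Q\prec P$. So there is $D'$ with $D\prec D'\subset Q$. By
induction, $D$ is normal in both $T$ and $D'$. Moreover $\langle
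D',T\rangle=P$, as otherwise the pair $(D',\langle D',T\rangle)$ would
contradict the maximality of $|D|$. Thus $D\lhd P$, which gives
$K^g\subset D\subset Q$, a contradiction.
\end{proof}

\section{Webs and their Galois groups}

We use the following version of the webs of \cite{HW}, in which the
parameter space is not compactified.

\begin{definition}\label{d.web}
A {\em web} on a projective manifold $M$ consists of a quasi-projective
manifold $B$ of positive dimension and a closed subvariety $U\subset
B\times M$ such that
\begin{enumerate}
\item the projection $\rho:U\to B$ is smooth and surjective with connected
fibers;
\item the projection $\mu:U\to M$ is \'etale.
\end{enumerate}
In particular, $\rho$ is proper and $U$ is nonsingular and irreducible.
The submanifolds $A_b:=\mu(\rho^{-1}(b))$, $b\in B$, are the {\em members}
of the web. We put
$$I_b:=\{c\in B : A_c\cap A_b\neq\emptyset\}.$$
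\end{definition}

\begin{lemma}\label{l.tube}
Let $b\in B$.
\begin{enumerate}
\item[(i)] There is a neighborhood $O$ of $b$, biholomorphic to a ball,
such that $\mu$ maps $\rho^{-1}(O)$ biholomorphically onto an open set
$N\subset M$.
\item[(ii)] The set $I_b$ is Zariski closed in $B$, and $b$ is an isolated
point of it.
\end{enumerate}
\end{lemma}

\begin{proof}
The local biholomorphism $\mu$ is injective on the compact set
$\rho^{-1}(b)$, hence on a neighborhood of it. As $\rho$ is proper, this
neighborhood contains $\rho^{-1}(O)$ for a small ball $O$. This proves (i)
and shows that $I_b\cap O=\{b\}$. The set $I_b=\rho(\mu^{-1}(A_b))$ is
Zariski closed, again because $\rho$ is proper.
\end{proof}

We call the resulting submersion $p=\rho\circ\mu^{-1}:N\to O$ a {\em tube}
around $A_b$. Its fibers are the members $A_c$, $c\in O$.

\begin{notation}\label{n.Galois}
Choose a nonempty Zariski open set $M^o\subset M$ over which $\mu$ is a
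finite covering, and let $U^o=\mu^{-1}(M^o)$. Let $\pi:Y\to M^o$ be the
Galois closure of $U^o\to M^o$, and let $G$ be its group. Thus $Y$ is
irreducible and $\pi=\mu\circ u$ for a finite \'etale covering $u:Y\to
U^o$. Set
$$q:=\rho\circ u:Y\to B.$$
Since $u(gy)=(q(gy),\pi(y))$ is a point of $U$, we have
\begin{equation}\label{e.incidence}
\pi(y)\in A_{q(gy)}\quad\mbox{for all } y\in Y \mbox{ and } g\in G.
\end{equation}
A {\em leaf} is a connected component of a fiber of $q$, and $L_y$ denotes
the leaf through $y$. As $q$ is smooth, the leaves are nonsingular
irreducible subvarieties of $Y$.
\end{notation}

\begin{lemma}\label{l.H}
After shrinking $M^o$, there is a subgroup $H\subset G$ such that, for all
$y\in Y$ and $g\in G$,
$$gy\in L_y \ \Longleftrightarrow\ g\in H.$$
\end{lemma}

\begin{proof}
Let $\nu:\widetilde B\to B$ be the normalization of $B$ in the algebraic
closure of $\C(B)$ in $\C(Y)$. Then $\nu$ is finite, and $q=\nu\circ f$
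for a morphism $f:Y\to\widetilde B$ with irreducible general fiber. Put
$H=\{h\in G: f\circ h=f\}$. Some proper Zariski closed subset of $Y$
contains all reducible fibers of $f$ and the finitely many sets $\{y:
f(gy)=f(y)\}$ with $g\notin H$. Remove its image from $M^o$, and shrink
$U^o$ and $Y$ accordingly. Now the nonempty fibers of $f$ are exactly the
leaves, and $f(gy)=f(y)$ holds if and only if $g\in H$.
\end{proof}

From now on, $M^o$ and $H$ are as in Lemma \ref{l.H}. The next two
propositions relate $H$ to hypersurfaces. They correspond to the two ways
in which a hypersurface is produced in \cite{HW}.

\begin{proposition}\label{p.univalent}
If $H=G$, then every member is disjoint from some hypersurface of $M$.
\end{proposition}

\begin{proof}
If $H=G$, then $q$ is constant on the fibers of $\pi$, so $\rho$ is
constant on the fibers of $U^o\to M^o$. Since $U\subset B\times M$, these
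fibers are single points. Thus the \'etale morphism $\mu$ is birational,
hence an open immersion. Given $b\in B$, take a hypersurface
$\Delta\subset B$ with $b\notin\Delta$. The closure of
$\mu(\rho^{-1}(\Delta))$ is a hypersurface of $M$ which meets $\mu(U)$
only in $\mu(\rho^{-1}(\Delta))$. It is therefore disjoint from $A_b$.
\end{proof}

\begin{proposition}\label{p.generate}
If $M$ is simply connected and every hypersurface of $M$ meets every
member, then the conjugates of $H$ generate $G$.
\end{proposition}

\begin{proof}
Let $\Sigma=M\setminus M^o$. A {\em meridian} of a codimension one
component $D$ of $\Sigma$ is the boundary of a small disc transversal to
$D$ at a nonsingular point of $\Sigma$. Since $M$ is simply connected,
$\pi_1(M^o)$ is normally generated by one arbitrarily chosen meridian for
each $D$. As $G$ is a quotient of $\pi_1(M^o)$, it suffices to find for
each $D$ a meridian whose image in $G$ is conjugate to an element of $H$.

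Since $D$ meets every member, some irreducible component $E$ of the
hypersurface $\mu^{-1}(D)$ dominates $B$. As $\mu$ is \'etale, $E$ also
dominates $D$. At a general point $e\in E$, the map $\rho|_E$ is a
submersion and $\mu(e)$ is a nonsingular point of $\Sigma$. So the fiber
of $\rho$ through $e$ contains a small disc transversal to $E$ at $e$. Its
boundary $\gamma$ lies in $U^o$, and $\mu\circ\gamma$ is a meridian of
$D$. Lift $\gamma$ through $u$ to a path in $Y$. This path joins a point
$y$ to $gy$, where $g\in G$ is the monodromy of the meridian, up to
conjugacy. The map $q$ is constant along the path, so $gy\in L_y$ and
$g\in H$.
\end{proof}

\section{Pairwise integrable webs}

The following notion comes from \cite{HW}.

\begin{definition}\label{d.integrable}
A web is {\em pairwise integrable} if, for any two tubes $p:N\to O$ and
$p':N'\to O'$, the distribution $\ker dp+\ker dp'$ is integrable on every
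open subset of $N\cap N'$ on which its rank is constant.
\end{definition}

The next proposition is the heart of the proof.

\begin{proposition}\label{p.key}
For a pairwise integrable web, every $g\in G$ with $g\in\langle
H,H^g\rangle$ belongs to $H$.
\end{proposition}

\begin{proof}
Put $q'=q\circ g$ and $\sD=\ker dq+\ker dq'$. For $z\in Y$, let
$L'_z=g^{-1}L_{gz}$ be the connected component through $z$ of the fiber of
$q'$. By Lemma \ref{l.H}, the group $H$ preserves every $L_z$, and so
$H^g$ preserves every $L'_z$.

Choose $y\in Y$ with $\dim\sD_y$ maximal, so that $\sD$ has constant rank
near $y$, and set $b=q(gy)$. Near $y$ we have $q=p\circ\pi$ and
$q'=p'\circ\pi$, where $p$ and $p'$ are tubes around $A_{q(y)}$ and $A_b$.
Hence $\sD$ is integrable near $y$. Let $\Lambda$ be a small connected
locally closed submanifold through $y$ with $T(\Lambda)=\sD|_\Lambda$. For
each $z\in\Lambda$, it contains the germs of $L_z$ and $L'_z$ at $z$.

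We first show that, after shrinking $\Lambda$ around $y$,
\begin{equation}\label{e.key}
q(\Lambda)\ \subset\ q(L'_y)\ \subset\ I_b.
\end{equation}
Since $\ker dq\subset\sD$, the map $q|_\Lambda$ has constant rank. So we
may assume that it is a submersion onto a locally closed submanifold
$C\subset B$. We have
$$dq(T_y(L'_y))=dq(\sD_y)=T_{q(y)}(C),$$
so $q$ maps the germ of $L'_y$ at $y$ onto the germ of $C$ at $q(y)$. This
gives the first inclusion. For the second, let $z\in L'_y$. Then
$q(gz)=b$, and $\pi(z)\in A_{q(z)}\cap A_b$ by (\ref{e.incidence}).

Now let $Z$ be the Zariski closure of $\Lambda$ in $Y$. It is irreducible,
because $\Lambda$ is a connected complex manifold. For $z\in\Lambda$, it
contains nonempty open subsets of the irreducible varieties $L_z$ and
$L'_z$, hence all of $L_z$ and $L'_z$. Thus every $h\in H\cup H^g$
satisfies $h\Lambda\subset Z$, and therefore $hZ\subset Z$. As $g$ is a
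product of such elements, $gy\in Z$.

By (\ref{e.key}) and Lemma \ref{l.tube} (ii), the connected set $q(Z)$
lies in $I_b$. It contains $q(gy)=b$, which is an isolated point of $I_b$.
Hence $q(Z)=\{b\}$, and $Z$ lies in a single leaf. Since $y,gy\in Z$,
Lemma \ref{l.H} gives $g\in H$.
\end{proof}

\begin{theorem}\label{t.web}
A pairwise integrable web on a simply-connected projective manifold $M$
has a member disjoint from some hypersurface of $M$.
\end{theorem}

\begin{proof}
Suppose that every hypersurface meets every member. By Proposition
\ref{p.generate}, the conjugates of $H$ generate $G$. By Proposition
\ref{p.key} and Lemma \ref{l.group}, $H=G$. This contradicts Proposition
\ref{p.univalent}.
\end{proof}

\section{The web of a Lagrangian torus}

\begin{definition}\label{d.symplectic}
A {\em symplectic manifold} is a complex manifold $M$ with a closed,
everywhere non-degenerate holomorphic 2-form $\omega$. A submanifold
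$A\subset M$ is {\em Lagrangian} if each tangent space $T_x(A)$ equals its
own $\omega$-orthogonal in $T_x(M)$. If in addition $A$ is biholomorphic
to a compact complex torus, it is a {\em Lagrangian torus}.
\end{definition}

\begin{proposition}\label{p.Lagrangian}
On a projective symplectic manifold, any web whose members are Lagrangian
tori is pairwise integrable.
\end{proposition}

\begin{proof}
Let $p:N\to O$ and $p':N'\to O'$ be tubes, and put $W=\ker dp$ and
$W'=\ker dp'$. Let $V\subset N\cap N'$ be an open set on which $\sD=W+W'$,
and hence $W\cap W'$, has constant rank. Fix $x\in V$, let $A$ and $A'$ be
the fibers of $p$ and $p'$ through $x$, and take $x$ as the origin of the
torus $A$.

We claim that $(W\cap W')|_A$ is translation invariant near $x$. Let $S$
be the connected component of $A\cap A'$ through $x$. Since $p'|_{A\cap
V}$ has constant rank, $S$ is nonsingular at $x$ with tangent space
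$W_x\cap W'_x$. For $a\in A$ close to $x$, the compact connected analytic
set $S+a$ still lies in $N'$. As $O'$ is a ball, $p'$ is constant on
$S+a$. Thus $T_a(S+a)\subset W_a\cap W'_a$. The two sides have the same
dimension, which proves the claim.

For a covector $\lambda\in T^*_{p(x)}(O)$, define a holomorphic section
$\xi_\lambda$ of $T(M)|_A$ by $\omega(\xi_\lambda,\cdot)=\lambda\circ dp$.
Since $A$ is Lagrangian, $\xi_\lambda$ is tangent to $A$, and so it is
translation invariant. Since $W'$ is Lagrangian, for $a\in A\cap V$ we
have
$$\lambda \mbox{ vanishes on } dp(\sD_a)=dp(W'_a)
\ \Longleftrightarrow\ \xi_\lambda(a)\in W_a\cap W'_a.$$
By the claim, the condition on the right is independent of $a$ near $x$.
So the subspace $dp(\sD_a)\subset T_{p(x)}(O)$ is independent of $a\in A$
near $x$.

This holds for every $x\in V$, and $\sD_a$ is the full preimage of
$dp(\sD_a)$ in $T_a(M)$. Hence the local flows of vector fields tangent to
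$W$, which preserve $p$, also preserve $\sD$. In other words,
$[W,\sD]\subset\sD$ on $V$. By symmetry $[W',\sD]\subset\sD$. Therefore
$[\sD,\sD]\subset\sD$, and $\sD$ is integrable by the theorem of
Frobenius.
\end{proof}

To obtain a web from a single torus, we use the following standard result
(Theorem 8.7 of \cite{DM}).

\begin{theorem}\label{t.unobstructed}
If $A$ is a compact Lagrangian submanifold of a projective symplectic
manifold $M$, then $\Hilb(M)$ is nonsingular at $[A]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t.main}]
By Theorem \ref{t.unobstructed}, the point $[A]$ has a nonsingular
irreducible Zariski open neighborhood $B\subset\Hilb(M)$ over which the
universal family $\rho:U\to B$ is smooth with connected fibers. The form
$\omega$ identifies the normal bundle $\sN$ of $A$ with $T^*(A)$, which is
trivial. So the evaluation map $T_{[A]}(B)=H^0(A,\sN)\to\sN_x$ is
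bijective for every $x\in A$. It follows that $\dim B=\dim A>0$ and that
$\mu:U\to M$ is \'etale along $\rho^{-1}([A])$. After removing from $B$
the image of the locus where $\mu$ is not \'etale, we have a web whose
members are deformations of $A$.

The class of $\omega|_{A_b}$ in $H^2(A_b,\C)$ is a flat section of a local
system on $B$. It vanishes at $[A]$, hence everywhere. An exact
holomorphic form on a projective manifold is zero, so every $A_b$ is
Lagrangian. Its cotangent bundle is then isomorphic to its normal bundle,
which is trivial because $\mu$ is \'etale. A projective manifold with
trivial cotangent bundle is a torus, so all members are Lagrangian tori.

By Proposition \ref{p.Lagrangian} the web is pairwise integrable, and by
Theorem \ref{t.web} one of its members is disjoint from a hypersurface of
$M$.
\end{proof}

\end{document}
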